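\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Fp{{\mathbb F}_p}
\def\q{{\mathfrak q}}
\def\ida{{\mathfrak a}}
\def\ido{{\mathfrak o}}
\def\Spec{{\rm Spec}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Freeness of quasi-shuffle algebras]{Freeness of quasi-shuffle Hopf algebras without denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field of characteristic zero, the quasi-shuffle algebra $QS(A)$ of a
commutative algebra $A$ is always a polynomial algebra. We determine when this
remains true over the integers, over a field of positive characteristic, and
more generally over any connected Noetherian ring not containing $\Q$. The
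criterion involves only the $p$-th power maps of the algebras $A/pA$, and no
grading or finiteness assumption is made on $A$. When it holds, the Hopf algebra
$QS(A)$ depends only on the rank of $A$. In particular, for a nonzero finitely
generated ring $A$ without unit, $QS(A)$ is a polynomial ring if and only if $A$
is a free abelian group and no $A/pA$ has a nonzero nilpotent or idempotent
element. It is then isomorphic to the Hopf algebra of quasi-symmetric functions.
\end{abstract}

\maketitle

\section{Introduction}

The freeness of quasi-shuffle algebras has been studied since the 1970s, with
very different results according to whether denominators are allowed. Over a
field of characteristic zero, shuffle algebras are polynomial algebras
\cite{Rad}, and the quasi-shuffle algebra $QS(A)$ of a commutative algebra $A$
is isomorphic to a shuffle algebra \cite{NR,Hof}. Novelli, Patras and Thibon
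\cite{NPT} obtained a canonical space of generators: their main theorem is that,
for every $A$, a generalized Eulerian idempotent $e_1$ projects $QS(A)$ onto a
subspace which generates it freely.

Over the integers, the case $A=x\Z[x]$, where $QS(A)$ is the ring $QSym$ of
quasi-symmetric functions, is already the Ditters conjecture. It was proved by
Hazewinkel \cite{Haz1}, who later gave explicit generators \cite{Haz2}; Baker
and Richter \cite{BR} found a topological proof. Semigroup algebras were
considered by Hazewinkel \cite{Haz3} and by Guo and Xie \cite{GX}. The latter
treated several classes of semigroups over $\Fp$ and $\Z_p$, and free
commutative semigroups of at most countable rank over $\Z$. The closest work to
ours is that of Kuhn \cite{Kuhn}, on connected graded algebras of finite type
over a perfect field of characteristic $p$. In that setting, he showed that the
Hopf algebra $QS(A)$ is determined by the graded vector space $A$ with its
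Frobenius map, and characterized the cases where it is polynomial.

This article answers the question for arbitrary commutative algebras. Let the
ground ring $R$ be connected, Noetherian, and not a $\Q$-algebra. For each prime
$p$, the map $F(a)=a^p$ makes $A/pA$ a module over a skew polynomial ring
$(R/pR)[F]$. We prove (Theorem~\ref{main}) that \emph{$QS(A)$ is a polynomial
algebra if and only if $A$ has a basis over $R$, and each $A/pA$ a basis over
$(R/pR)[F]$ with the same index set, such that for every index the basis vectors
agree for almost all $p$}. In that case $QS(A)$ is isomorphic, as an ungraded
Hopf algebra, to the quasi-shuffle algebra of a free commutative algebra, and to
$QSym$ itself if $A$ is nonzero and countably generated. Over a field of
characteristic $p$, perfect or not, the condition says that $A$ is a free module
over the Frobenius ring. For finitely generated rings, it reduces to the
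elementary condition given in the abstract (Theorem~\ref{fg}). Over a completely
arbitrary ground ring, the condition remains sufficient in infinite rank, and we
characterize the $A$ for which $QS(A)$ is stably polynomial.

The Eulerian idempotent has no integral counterpart. Its role is taken by power
series with coefficients in $A$ whose logarithmic derivatives have as
coefficients a basis of $A$. The construction of these series, in
Section~\ref{ghost}, is the main step. Once they are available, Hazewinkel's
generators can be carried over to $QS(A)$ by the universal property of Newman
and Radford.

\section{Quasi-shuffle algebras and Frobenius maps}

In this section, we fix notation and describe the obstruction to freeness. The
ground ring $R$ is commutative with a unit. Algebras are commutative and
associative, and are not required to have a unit. The free algebra on a set $X$
is the algebra $R[X]^+$ of polynomials without constant term. We write
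$\N=\{1,2,\dots\}$, and ``almost all'' means all but finitely many.

The Hopf algebra $QS(A)=\bigoplus_{n\ge0}A^{\otimes n}$ has the deconcatenation
coproduct and the product
\begin{equation}
(a\otimes u)\uplus(b\otimes v)=a\otimes(u\uplus(b\otimes v))
+b\otimes((a\otimes u)\uplus v)+ab\otimes(u\uplus v).
\end{equation}
Its module of primitive elements is $A$. The projection $\pi$ of the
augmentation ideal $QS(A)^+$ onto $A$ is an algebra map. The following universal
property goes back to \cite{NR}.

\begin{lemma}\label{univ}
Let $\phi:QS(A')^+\to A$ be an algebra map. The formula
\begin{equation}\label{Phi}
\Phi(u)=\sum_{u=u_1\otimes\cdots\otimes u_r}\phi(u_1)\otimes\cdots\otimes\phi(u_r),
\end{equation}
where the sum is over all ways of cutting the tensor $u$ into nonempty factors,
defines a Hopf algebra map $QS(A')\to QS(A)$. If $\phi$ maps $A'$ bijectively
onto $A$, then $\Phi$ is an isomorphism.
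\end{lemma}

Indeed, $\Phi$ commutes with deconcatenation. A coalgebra map to $QS(A)$ is
determined by its projection on $A$, and the coalgebra maps
$u\otimes v\mapsto\Phi(u\uplus v)$ and $u\otimes v\mapsto\Phi(u)\uplus\Phi(v)$
have the same projection. Hence $\Phi$ is multiplicative. Finally,
$\Phi(a_1\otimes\cdots\otimes a_n)$ is $\phi(a_1)\otimes\cdots\otimes\phi(a_n)$
plus shorter tensors.

For a prime $p$, let $E_p=(R/pR)[F]$ be the ring of polynomials $\sum r_jF^j$,
with the rule $Fr=r^pF$. Modules over it are left modules. If $p$ is invertible
in $R$, then $E_p=0$ and all our conditions at $p$ are void.

\begin{definition}
A Frobenius module is an $R$-module $M$ together with, for each prime $p$, an
$E_p$-module structure on $M_p:=M/pM$ extending the action of $R$. Morphisms are
the linear maps which are $E_p$-linear modulo every $p$.

A Frobenius basis of $M$ indexed by $J$ consists of an $R$-basis $(b_j)_{j\in J}$
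of $M$ and, for each prime $p$, an $E_p$-basis $(b_{j,p})_{j\in J}$ of $M_p$,
such that, for each $j$, the element $b_{j,p}$ is the class of $b_j$ for almost
all $p$.
\end{definition}

Every algebra is a Frobenius module, with $Fa=a^p$. Call a nonconstant monomial
\emph{elementary} if it is not a proper power. As a Frobenius module,
\begin{equation}\label{mono}
R[X]^+=\bigoplus_{m\ {\rm elementary}}mR[m].
\end{equation}
It has the Frobenius basis $b_{(m,n)}=m^n$, $b_{(m,n),p}=m^{n'}$, where $n'$ is
the $n$-th positive integer prime to $p$ (so that $n'=n$ for $p>n$).

For $a\in A$, the coefficient of $a^{n_1}\otimes\cdots\otimes a^{n_r}$ in the
expansion of $a^{\uplus p}$ is $p!/(n_1!\cdots n_r!)$. Therefore
\begin{equation}\label{frob}
a^{\uplus p}\equiv a^p \pmod{p\,QS(A)^+}.
\end{equation}
This explains why the method of \cite{NPT} needs denominators. If a linear
endomorphism of $QS(A)^+$ fixes $A$ and kills products, as $e_1$ does, then
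$a^p\in pA$ for all $a$ and $p$. For $A=xR[x]$, this forces $R$ to be a
$\Q$-algebra.

\begin{lemma}\label{necessary}
If the unital algebra $QS(A)$ is a retract of $R[X]$, then the Frobenius module
$A$ is a direct summand of $R[X]^+$.
\end{lemma}

After a translation of the variables, the retraction sends $X$ into $QS(A)^+$,
which is then a retract of $R[X]^+$. By (\ref{frob}), the inclusion of $A$ in
$QS(A)^+$ is a morphism of Frobenius modules. It is split by $\pi$, whence the
Lemma.

For a field $k$ of characteristic $p$, Euclidean division shows that the left
ideals of the domain $k[F]$ are principal. Thus submodules of free modules are
free, and submodules of finitely generated modules are finitely generated.

\begin{lemma}\label{infrank}
A nonzero $k$-algebra which is a free $k[F]$-module is not finitely generated
over $k[F]$.
\end{lemma}

For if $a\ne0$, the $a^{p^j}$ are linearly independent, so that $a$ is
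transcendental. The submodule $ak[a]$ is then free on the $a^n$ with $p\nmid n$.

\section{The case of quasi-symmetric functions}

We need Hazewinkel's generators \cite[Theorem 2.1]{Haz2} in any number of
variables. His argument extends directly, and we include it for completeness.

Order the nonconstant monomials in $X$ lexicographically. The words
$u=m_1\otimes\cdots\otimes m_r$ over this alphabet form a basis of
$QS(\Z[X]^+)$. This ring is multigraded by the product $m_1\cdots m_r$, with
components of finite rank. Using copies $X^{(1)},X^{(2)},\dots$ of $X$, it is
realized as a ring of series by
\begin{equation}
u=\sum_{j_1<\dots<j_r}m_1^{(j_1)}\cdots m_r^{(j_r)}.
\end{equation}
For an integral symmetric function $f$, let $f[u]$ be its value on the monomials
of this series. We write $h_n$ for the complete symmetric functions and $\psi_n$
for the power sums, so that
\begin{equation}
\psi_n[u]=m_1^n\otimes\cdots\otimes m_r^n.
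\end{equation}
Thus $f[u]$ is a rational combination of words and a series with integer
coefficients, and so belongs to $QS(\Z[X]^+)$. Call a word elementary if the
exponents occurring in its letters have no common factor. Every Lyndon word is
uniquely of the form $\psi_n[\ell]$ with $\ell$ an elementary Lyndon word, and
all words of this form are Lyndon.

\begin{proposition}\label{haz}
The algebra $QS(R[X]^+)$ is the polynomial algebra on the $h_n[\ell]$, where
$n\ge1$ and $\ell$ runs over elementary Lyndon words.
\end{proposition}

\begin{proof}
We may take $R=\Z$. Each word is uniquely a concatenation
$u=\ell_1^{n_1}\cdots\ell_k^{n_k}$ of Lyndon words $\ell_1>\dots>\ell_k$. By
Radford's theorem \cite[Theorem 6.1]{Re}, the shuffle product of all these
factors, divided by $n_1!\cdots n_k!$, is $u$ plus lexicographically smaller
words of the same length. Expanding $h_n$ in power sums, we see that
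$h_{n_1}[\ell_1]\uplus\cdots\uplus h_{n_k}[\ell_k]$ differs from this element by
shorter words. Hence the $h_n[\ell]$, for all Lyndon words $\ell$, generate the
ring. Elementary ones suffice, since $h_n[\psi_k[\ell]]=(h_n\circ\psi_k)[\ell]$
is an integral polynomial in the $h_j[\ell]$.

Now $h_n[\ell]$ has the same multidegree as the Lyndon word $\psi_n[\ell]$. In
each multidegree, there are therefore as many monomials in our generators as
there are words, and these monomials form a basis.
\end{proof}

A \emph{curve} in an algebra $A$ is a series $\gamma=1+\sum_{n\ge1}a_nt^n$ with
$a_n\in A$, that is, a big Witt vector. Its \emph{ghost components} $w_n\in A$
are defined by
\begin{equation}
\frac{t}{\gamma}\,\frac{d\gamma}{dt}=\sum_{n\ge1}w_nt^n.
\end{equation}
They add when curves are multiplied. As $w_n$ is the image of $\psi_n$ under
$h_j\mapsto a_j$, we have
\begin{align}
w_n&=na_n+(\text{an integral polynomial in }a_1,\dots,a_{n-1}),\label{newton}\\
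w_{pn}&\equiv w_n^p\pmod{pA}.\label{cong}
\end{align}
A \emph{ghost basis} of $A$ indexed by $J$ is a family of curves
$(\gamma_j)_{j\in J}$ whose ghost components, taken all together, form an
$R$-basis of $A$.

\begin{proposition}\label{transfer}
If $A$ has a ghost basis indexed by an infinite set $X$, then the Hopf algebras
$QS(R[X]^+)$ and $QS(A)$ are isomorphic.
\end{proposition}

\begin{proof}
Reindex the curves by the elementary monomials $m$, which are the elementary
Lyndon words of length one. By Proposition~\ref{haz}, there is an algebra map
$\phi:QS(R[X]^+)^+\to A$ sending $h_n[m]$ to the $n$-th coefficient of
$\gamma_m$, and the other generators to $0$. It sends $m^n=\psi_n[m]$ to the
$n$-th ghost component of $\gamma_m$. Thus it maps a basis of $R[X]^+$ to a
basis of $A$, and Lemma~\ref{univ} applies.
\end{proof}

A ghost basis therefore provides free generators $\Phi(h_n[\ell])$ of $QS(A)$,
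computed by formula (\ref{Phi}).

\section{Construction of ghost bases}\label{ghost}

The ring $R$ is still arbitrary. We shall establish the following result.

\begin{theorem}\label{anyring}
For an $R$-algebra $A$ and an infinite set $J$, the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ has a Frobenius basis indexed by $J$;
\item[(b)] $A$ has a ghost basis indexed by $J$;
\item[(c)] $QS(A)\cong QS(R[J]^+)$ as Hopf algebras.
\end{enumerate}
When they hold, $QS(A)$ is a polynomial algebra.
\end{theorem}

The coefficients of the curves will be chosen one at a time. By (\ref{newton}),
we can prescribe $w_n$ modulo the primes which do not divide $n$. By
(\ref{cong}), it has automatically a suitable value modulo the others. The
difficulty is to make the ghost components span the whole of $A$.

In this section, we also allow $p=0$, with $E_0=R\otimes\Q$ and
$M_0=M\otimes\Q$. In all cases, a positive integer not divisible by $p$ is a
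central unit of $E_p$.

A finite family $(v_i)$ in a module is \emph{unimodular} if there are linear
forms $\lambda_i$ with $\lambda_i(v_j)=\delta_{ij}$. Over any ring $E$,
\begin{equation}\label{complete}
\text{a unimodular family of $s$ vectors of $E^r$ extends to a basis of
$E^r\oplus E^s$.}
\end{equation}
Indeed, its span has a complement $L$ in $E^r$, and $L\oplus E^s\cong E^r$.

Let $T$ be a finite subset of a Frobenius module $M$. We say that $(v_i)$ is
\emph{$p$-independent modulo $T$} if there are $E_p$-linear forms $\lambda_i$ on
$M_p$ which vanish on $T$ and satisfy $\lambda_i(v_j)=\delta_{ij}$. We omit $T$
when it is empty. If $(v_i)$ is $p$-independent modulo $T$, and $(v'_j)$ modulo
$T\cup\{v_i\}$, then their union is $p$-independent modulo $T$, by
triangularity.

\begin{lemma}\label{countable}
A Frobenius module $M$ has a Frobenius basis indexed by $\N$ if and only if
\begin{enumerate}
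\item[(i)] $M\cong R^{(\N)}$;
\item[(ii)] $M_p\cong E_p^{(\N)}$ for every prime $p$;
\item[(iii)] every unimodular family of the $R$-module $M$ is $p$-independent
for almost all $p$.
\end{enumerate}
Condition {\rm(iii)} holds for a module with a Frobenius basis of any
cardinality.
\end{lemma}

\begin{proof}
Given a Frobenius basis, a unimodular family involves finitely many $b_j$, and
these agree with the $b_{j,p}$ for almost all $p$. Sending these $b_{j,p}$ to
$\lambda_i(b_j)$ gives the required $E_p$-linear forms. Conversely, take a basis
$(b_j)$ of $M$, and let $n_p$ be the largest $n\le p$ such that
$(b_1,\dots,b_n)$ is $p$-independent. By (\ref{complete}), this family extends
to a basis of $M_p$ indexed by $\N$. By (iii), $n_p$ tends to infinity.
\end{proof}

Until the end of Proposition~\ref{core}, we fix such a module $M$, with its
basis $(b_j)_{j\in\N}$. We also fix an algebra $D$ and a surjective morphism of
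Frobenius modules $D\to M$.

\begin{lemma}\label{generic}
For every finite $T\subset M$, there is an element $g\in M$ which is
$p$-independent modulo $T$ for all $p$ simultaneously.
\end{lemma}

\begin{proof}
Let $T$ lie in the span of $b_1,\dots,b_r$. Let $N_1$ be the product of the
primes $p$ for which $(b_1,\dots,b_{r+1})$ is not $p$-independent. By (ii) and
the Chinese remainder theorem, some $v\in M$ is $p$-independent modulo $T$ for
all $p\mid N_1$. Let $v$ lie in the span of $b_1,\dots,b_s$, with $s>r$. Let
$N_2$ be the product of the primes $p\nmid N_1$ for which $(b_1,\dots,b_{s+1})$
is not $p$-independent. Put
\begin{equation}
g=N_2v+N_1b_{r+1}+N_1N_2b_{s+1}.
\end{equation}
In $M_p$, this is a unit multiple of $v$ if $p\mid N_1$, and of $b_{r+1}$ if
$p\mid N_2$. For the other $p$, including $0$, use a form which kills
$b_1,\dots,b_s$ and takes the value $1$ on $b_{s+1}$.
\end{proof}

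A \emph{system} is a family of truncated curves
$\gamma_i=1+\sum_{n\le m_i}a_{i,n}t^n$ in $D$, where $i\in\N$ and almost all the
integers $m_i\ge 0$ are zero. Its index set is the finite set
$S=\{(i,n)\mid 1\le n\le m_i\}$. For $s=(i,n)\in S$, we denote by $w_s$ the
image in $M$ of the $n$-th ghost component of $\gamma_i$. An \emph{extension} of
a system is a system with a larger index set and the same coefficients on $S$.

Let $S(p)=\{(i,n)\in S\mid p\nmid n\}$, so that $S(0)=S$. The system is
\emph{regular} if $(w_s)_{s\in S(p)}$ is $p$-independent for every $p$. For a
prime $p$, (\ref{cong}) gives
\begin{equation}\label{chain}
w_{i,np^j}=F^jw_{i,n}\quad\text{in }M_p.
\end{equation}
For a regular system, the whole family $(w_s)_{s\in S}$ is therefore linearly
independent over every residue field of $R$. The maximal minors of its matrix of
coordinates generate the unit ideal, so it is unimodular over $R$.

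\begin{lemma}\label{approx}
Let $\gamma'$, indexed by $S'$, be an extension of a system $\gamma$ indexed by
$S$. Let $N\in\N$ and let $T\subset M$ be finite. There is an extension
$\gamma''$ of $\gamma$, indexed by $S'$ and congruent to $\gamma'$ modulo $ND$,
such that $(w''_s)_{s\in S'(p)\setminus S}$ is $p$-independent modulo $T$ for
every $p\nmid N$.
\end{lemma}

\begin{proof}
Treat the indices $s=(i,n)\in S'\setminus S$ one at a time, by increasing $n$.
Let $v$ be the value that $w''_s$ would take if we chose $a''_s=a'_s$. Apply
Lemma~\ref{generic} to the set formed by $T$, $v$ and the ghost components
already chosen. Lift the resulting $g$ to $\tilde g\in D$, and put
$a''_s=a'_s+N\tilde g$. By (\ref{newton}), $w''_s=v+nNg$. This is
$p$-independent modulo $T$ and the previous components whenever $p\nmid nN$.
\end{proof}

With $N=1$ and $T=\{w_s\mid s\in S\}$, this shows that a regular system has
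regular extensions to all larger index sets. The next lemma is the key point.

\begin{lemma}\label{absorb}
Let $\gamma$ be a regular system and let $y\in M$. Then $\gamma$ has a regular
extension whose ghost components span a submodule containing $y$.
\end{lemma}

\begin{proof}
By (\ref{complete}), there are $y_1,\dots,y_r$ such that the family
$T=((w_s)_{s\in S},y_1,\dots,y_r)$ is unimodular and its span contains $y$. Let
$\mu_l:M\to R$ be linear forms with $\mu_l(y_j)=\delta_{jl}$ and $\mu_l(w_s)=0$
for $s\in S$. By (iii), there is a squarefree $N>1$ such that $T$ is
$p$-independent for all $p\nmid N$. We shall subtract ghost components from the
$y_j$ and divide by a power of $N$, so as to obtain elements which can be used
to start new curves.

\smallskip\noindent\emph{A basis modulo $N$.}
For each $p\mid N$, extend $(w_s)_{s\in S(p)}$ to an $E_p$-basis of $M_p$, the
new vectors being indexed by the pairs $(i,n)\notin S$ with $p\nmid n$. By
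(\ref{newton}) and the Chinese remainder theorem, we can choose all the missing
coefficients $a_{i,n}$, by increasing $n$, so that $w_{i,n}$ is the prescribed
vector of $M_p$ whenever $p\mid N$ and $p\nmid n$. By (\ref{chain}), the family
$(w_s)_{s\in\N\times\N}$ is then a basis of $M/NM$ over $R/NR$. It follows that
it spans $M$ modulo every power of $N$.

Let $S_0$ be the finite set of the indices outside $S$ which occur in the
expansions of the $y_j$ modulo $N$. Choose $k\ge1$ larger than the $p$-adic
valuation of $n$, for all $p\mid N$ and all $(i,n)\in S_0$. For a large enough
index set $S'\supset S\cup S_0$, we can write
\begin{equation}\label{expand}
y_j\equiv\sum_{s\in S'}c_{js}w_s\pmod{N^{k+1}M},\qquad c_{js}\in R.
\end{equation}
Here $c_{js}\in NR$ for $s\notin S\cup S_0$. Applying $\mu_l$, we get
\begin{equation}\label{inverse}
\sum_{s\in S_0}c_{js}\,\mu_l(w_s)\equiv\delta_{jl}\pmod{NR}.
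\end{equation}
Choose distinct $i_1,\dots,i_r$ with $(i_l,1)\notin S'$, and put
$g_l=w_{i_l,1}$. For $p\mid N$, the family
$((w_s)_{s\in S'(p)},g_1,\dots,g_r)$ is $p$-independent. We now truncate the
curves to $S'$.

\smallskip\noindent\emph{A perturbation.}
Let $m$ be a bound for the degrees occurring in $S'$. For $s=(i,n)\in S_0$, let
$z_s\in D$ be a lift of $\sum_l\mu_l(w_s)g_l$. Choose an integer $\theta_s$,
divisible by all the primes $\le m$, such that
\begin{equation}
n\theta_s\equiv N^k\pmod{N^{k+1}}.
\end{equation}
This is possible because $N^k/n$ has positive valuation at each $p\mid N$. The
numbers $\theta_s^j/j!$ are integers for $j\le m$, so that
$\exp(-\theta_sz_st^n)$ makes sense as a curve truncated at degree $m$. Its
$n$-th ghost component is $-n\theta_sz_s$, and the others are zero.

Multiply $\gamma_i$ by this curve, for each $s=(i,n)\in S_0$. Since $s\notin S$,
the resulting system $\gamma'$ on $S'$ still extends $\gamma$. Its ghost
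components satisfy $w'_s\equiv w_s$ modulo $NM$ and, by (\ref{expand}) and
(\ref{inverse}),
\begin{equation}
y_j-\sum_{s\in S'}c_{js}w'_s\equiv
N^k\sum_{s\in S_0}\sum_lc_{js}\mu_l(w_s)g_l\equiv N^kg_j\pmod{N^{k+1}M}.
\end{equation}

\smallskip\noindent\emph{The other primes.}
Apply Lemma~\ref{approx} to $\gamma'$, $N^{k+1}$ and $T$. We obtain an extension
$\gamma''$ of $\gamma$ and elements $u_j\in M$ with
\begin{equation}\label{final}
y_j=\sum_{s\in S'}c_{js}w''_s+N^ku_j,\qquad u_j\equiv g_j\pmod{NM}.
\end{equation}
Adjoin to $\gamma''$ the indices $(i_j,1)$, with lifts of the $u_j$ as
coefficients. The span of the ghost components now contains $T$, and hence $y$.

It remains to see that $((w''_s)_{s\in S'(p)},u_1,\dots,u_r)$ is $p$-independent
for every $p$. If $p\mid N$, it coincides in $M_p$ with
$((w_s)_{s\in S'(p)},g_1,\dots,g_r)$. If $p\nmid N$, the family
$((w''_s)_{s\in S'(p)},y_1,\dots,y_r)$ is $p$-independent, by the choice of $N$
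and $\gamma''$. By (\ref{chain}) and (\ref{final}), our family is obtained from
it by an invertible triangular transformation over $E_p$.
\end{proof}

\begin{proposition}\label{core}
There are curves $(\gamma_i)_{i\in\N}$ in $D$ whose ghost components map to a
basis of $M$.
\end{proposition}

Start from the empty system. At step $j$, take a regular extension whose index
set contains $[1,j]\times[1,j]$, and then apply Lemma~\ref{absorb} to $y=b_j$.
The ghost components of the union span $M$, and every finite subfamily of them
is unimodular. The Proposition follows.

\begin{proof}[Proof of Theorem~\ref{anyring}]
Proposition~\ref{transfer} gives (b)$\Rightarrow$(c), and Proposition~\ref{haz}
gives the last assertion. An isomorphism as in (c) restricts on primitive
elements to an isomorphism $A\cong R[J]^+$. This is a morphism of Frobenius
modules by (\ref{frob}), whence (a).

Assume (a). If $J$ is countable, (b) is Proposition~\ref{core} with $D=M=A$.
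Suppose that $J$ is uncountable. For $K\subset J$, let $A_K$ be the span of the
$b_j$, $j\in K$. Call $K$ closed if, for each prime $p$, the image of $A_K$ in
$A/pA$ is $\bigoplus_{j\in K}E_pb_{j,p}$. Unions of closed sets are closed.
Every countable subset of $J$ lies in a countable closed $K$ such that $A_K$ is
a subalgebra. To obtain it, add repeatedly the indices needed to expand the
$b_jb_{j'}$ and the $F^eb_{j,p}$ on the basis $(b_i)$, and the $b_j$ on the
bases $(b_{i,p})$.

Identify $J$ with an initial ordinal. For $\alpha\in J$, choose inductively such
a set $K_\alpha$, containing $\alpha$ and infinitely many elements outside
$L_\alpha=\bigcup_{\beta<\alpha}K_\beta$. This is possible since
$|L_\alpha|<|J|$. The quotient $M=A_{L_{\alpha+1}}/A_{L_\alpha}$ has a countably
infinite Frobenius basis, and the algebra $D=A_{K_\alpha}$ maps onto it.
Proposition~\ref{core} gives curves whose ghost components lie in
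$A_{L_{\alpha+1}}$ and form a basis modulo $A_{L_\alpha}$. As the
$A_{L_\alpha}$ form a continuous chain with union $A$, all these curves together
form a ghost basis, of cardinality $|J|$.
\end{proof}

\section{Projective Frobenius modules}

To connect Lemma~\ref{necessary} with Theorem~\ref{anyring}, we have to pass
from direct summands to bases. For modules over $R$, this is Bass's theorem that
big projective modules are free \cite{Bass}. We also need it for $R[F]$, which
is in general not Noetherian. The following proof covers both cases; its last
step is taken from Bass's argument.

We write $\kappa(\q)$ for the residue field of a prime ideal $\q$, and
$L(\q)=\kappa(\q)\otimes_RL$ for an $R$-module $L$. In particular
$R[F](\q)=\kappa(\q)[F]$.

\begin{proposition}\label{bass}
Let $R$ be Noetherian. Let $E=R$, or let $R$ have prime characteristic $p$ and
$E=R[F]$. Let $L$ be a countably generated projective $E$-module such that no
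$L(\q)$ is finitely generated over $E(\q)$. Then $L\cong E^{(\N)}$.
\end{proposition}

\begin{proof}
Let $U\subset R$ be a multiplicative set. Since $rF^ju=u^{p^j}rF^j$, right
multiplication by a suitable $u\in U$ clears the denominators of given elements
of $U^{-1}E$, or kills a given element of the kernel of $E\to U^{-1}E$. Hence a
right ideal of $E$ which generates the unit right ideal of $U^{-1}E$ meets $U$.

We claim that a right ideal $\ido$ which generates the unit right ideal of every
$E(\q)$ is equal to $E$. For an ideal $\ida$ of $R$, the ideal $\ida E$ is
two-sided, and it is nilpotent if $\ida$ is. If the claim fails, divide $R$ by
an ideal which is maximal subject to $\ido+\ida E\ne E$. Then $\ido\neq E$, but
$\ido+\ida E=E$ for all $\ida\ne0$. It follows that $R$ is reduced. For a
minimal prime $\q$, the ring $E(\q)$ is thus a localization of $E$, and $\ido$
contains some nonzero $s\in R$. Hence $\ido=\ido+sE=E$, a contradiction.

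Embed $L$ as a direct summand of $E^{(\N)}$. Say that $x\in L$ is \emph{$n$-good}
at $\q$ if its coordinates of index $>n$ generate the unit right ideal of
$E(\q)$. Such an $x$ exists for any given $n$ and $\q$. Indeed, the projection of
$L(\q)$ on the first $n$ coordinates has a finitely generated free image. Its
kernel is therefore a nonzero free direct summand of $E(\q)^{(\N)}$. Take a
basis vector of this kernel and clear its denominators on the left.

Call $\q$ \emph{tame} if, for each $n$, some element of $L$ is $n$-good on a
neighbourhood of $\q$. We show that if some element is $n$-good on a set $W$ of
primes, then some element is $n$-good both on $W$ and at all tame primes. Choose
an open set $O$, maximal among those for which some $x$ is $n$-good on
$W\cup O$. Let $x\in E^{n'}$, with $n'\ge n$. If $\q$ is tame, there are
$s\notin\q$ and $y\in L$ such that $y$ is $n'$-good at all primes not containing
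$s$. Then $x+sy$ is $n$-good at these primes, and it has the same image as $x$
at the others. By maximality, $\q\in O$.

All primes are tame, by induction on their height. Indeed, taking $W=\{\q\}$, we
find an $x$ which is $n$-good at every prime contained in $\q$. By the claim
applied to $R_\q$, and the first paragraph, the right ideal generated by its
coordinates of index $>n$ contains some $s\in R\setminus\q$. So $x$ is $n$-good
near $\q$. Taking now $W=\emptyset$, we obtain for each $n$ an element which is
$n$-good everywhere.

Choose inductively $0=n_0<n_1<\cdots$ and $x_j\in L\cap E^{n_j}$ such that $x_j$
is $n_{j-1}$-good everywhere. By the claim, there is a linear form $\lambda_j$,
involving only the coordinates of index in $(n_{j-1},n_j]$, with
$\lambda_j(x_j)=1$. These forms define a map $L\to E^{(\N)}$, which is onto
since $\lambda_j(x_i)=0$ for $i<j$. Thus $L\cong L'\oplus E^{(\N)}$, with $L'$
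countably generated and projective. Eilenberg's swindle gives $L\cong E^{(\N)}$.
\end{proof}

We also use two theorems of Kaplansky \cite{Kap}. Projective modules over a
local ring are free. Over any ring, a direct summand of a direct sum of
countably generated modules is again such a direct sum. The second theorem
applies to Frobenius modules: it suffices to view $M\oplus\bigoplus_pM/pM$ as a
module over the free ring on the following operators: the scalars, the
projections on the summands, the reductions $M\to M/pM$, and $F$.

\begin{proposition}\label{summand}
Let $R$ be a connected Noetherian ring which is not a $\Q$-algebra. Let $A\ne0$
be an algebra which is a direct summand of $R[X]^+$ as a Frobenius module. Then
$A$ has a Frobenius basis indexed by an infinite set.
\end{proposition}

\begin{proof}
Let $M$ be a nonzero, countably generated, direct summand of the Frobenius
module $R[X]^+$. Then $M$ is projective over $R$, each $M/pM$ is projective over
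$E_p$, and $M$ inherits condition (iii) of Lemma~\ref{countable}. Since the
localizations of $M$ at primes are free, $\dim M(\q)$ is constant on each
irreducible component of $\Spec R$. It is therefore constant, and nonzero. By
Proposition~\ref{bass} and Lemma~\ref{countable}, $M$ has a Frobenius basis
indexed by $\N$ as soon as
\begin{equation}\label{big}
M(\q)\text{ is not finitely generated over }\kappa(\q)[F]
\text{ when ${\rm char}\,\kappa(\q)>0$.}
\end{equation}
Indeed, such primes $\q$ exist, so that (\ref{big}) also forces the constant
dimension to be infinite.

If $A$ is countably generated, then $M=A$ satisfies (\ref{big}) by
Lemma~\ref{infrank}. Otherwise, by (\ref{mono}) and Kaplansky's theorem, $A$ is
a direct sum of infinitely many nonzero countably generated Frobenius modules.
Group them into countably infinite packets. The sum of each packet satisfies
(\ref{big}), and we take the union of their Frobenius bases.
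\end{proof}

\section{The freeness theorem}

We can now state the counterpart, without denominators, of the main theorem of
\cite{NPT}.

\begin{theorem}\label{main}
Let $R$ be a connected Noetherian ring which is not a $\Q$-algebra, and let $A$
be any commutative $R$-algebra. The following are equivalent:
\begin{enumerate}
\item $QS(A)$ is a polynomial algebra over $R$;
\item $QS(A)$ is a retract of a polynomial algebra over $R$;
\item $A$ has a Frobenius basis;
\item $QS(A)\cong QS(R[X]^+)$ as Hopf algebras, for some set $X$.
\end{enumerate}
When these conditions hold, the Hopf algebra $QS(A)$ is determined up to
isomorphism by the rank of $A$. If moreover $A$ is nonzero and countably
generated, it is isomorphic to $R\otimes QSym$.
\end{theorem}

\begin{proof}
We may assume $A\ne0$. The implication (1)$\Rightarrow$(2) is trivial, and
(2)$\Rightarrow$(3) follows from Lemma~\ref{necessary} and
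Proposition~\ref{summand}. Some $E_p$ is not finitely generated over $R$, so a
Frobenius basis of $A$ is infinite. Theorem~\ref{anyring} then gives (4), with
$|X|$ equal to the rank of $A$. Finally, (4)$\Rightarrow$(1) is
Proposition~\ref{haz}. For the last assertion, compare $A$ with $xR[x]$.
\end{proof}

\begin{corollary}
Over any field $k$ of characteristic $p>0$, the algebra $QS(A)$ is polynomial if
and only if $A$ is a free $k[F]$-module.
\end{corollary}

Indeed, only one prime is involved, and by Lemma~\ref{infrank} a $k[F]$-basis of
$A$ has the same cardinality as a $k$-basis.

For general ground rings, we obtain a necessary and sufficient condition only
after adjoining variables.

\begin{proposition}
Let $R$ be any commutative ring. There is a set $Y$ such that $QS(A)\otimes R[Y]$
is a polynomial algebra if and only if the Frobenius module $A$ is a direct
summand of some $R[X]^+$.
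\end{proposition}

Necessity is Lemma~\ref{necessary}. Conversely, we may assume $X\neq\emptyset$.
Let $A'$ be the direct sum of countably many copies of the algebra $R[X]^+$. By
Eilenberg's swindle, $A\oplus A'\cong A'$ as Frobenius modules, so that
$H=QS(A\oplus A')$ is polynomial by Theorem~\ref{anyring}. As $QS(A)$ is a Hopf
retract of $H$, the group scheme $\Spec H$ is a semidirect product, and
$H\cong QS(A)\otimes H'$ for some algebra $H'$. Hence
$QS(A)\otimes H^{\otimes\N}\cong H^{\otimes\N}$, where $H^{\otimes\N}$ is a
polynomial algebra.

\section{Quasi-shuffle algebras over the integers}

In this last section, $R=\Z$. We make the criterion explicit for semigroup rings
and for finitely generated rings. The first case is that of the generalized
overlapping shuffle algebras of semigroups \cite{Haz3,GX}.

\begin{proposition}
Let $S$ be a commutative semigroup. Then $QS(\Z S)$ is a polynomial ring if and
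only if the maps $s\mapsto s^p$ are injective for all primes $p$, and no element
of $S$ is an $n$-th power for infinitely many $n$.
\end{proposition}

\begin{proof}
If $QS(\Z S)$ is polynomial, there is a split injection of Frobenius modules
$\iota:\Z S\to\Z[X]^+$. Hence $F$ is injective on $\Fp S$. If $s$ is a $p^j$-th
power, then $\iota(s)$ is a nonconstant $p^j$-th power modulo $p$, so that
$p^j\le\deg\iota(s)$. Both conditions follow.

Conversely, declare two elements equivalent if they have a common power. Each
class is a countable subsemigroup. It is infinite, since $s^a=s^b$ with $a<b$
would make $s^a$ an $n$-th power for infinitely many $n$. Its span $M$ satisfies
the conditions of Lemma~\ref{countable}. Indeed, $M/pM$ is free over $\Fp[F]$ on
the elements which are not $p$-th powers. These are infinite in number by
Lemma~\ref{infrank}, and they include any given element for almost all $p$. The
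union of Frobenius bases of these spans is a Frobenius basis of $\Z S$.
\end{proof}

For example, let $S$ be the additive semigroup of positive rational numbers with
squarefree denominator. Since $1$ is divisible in $S$ by every prime, $QS(\Z S)$
is not a polynomial ring. However, each $\Fp S$ is free over $\Fp[F]$, so that
$QS(\Z S)$ becomes polynomial over every localization $\Z_{(p)}$. The condition
``for almost all $p$'' in the definition of a Frobenius basis thus cannot be
dropped. For finitely generated rings, it turns out to be automatic.

\begin{theorem}\label{fg}
Let $A\ne0$ be a finitely generated commutative ring, not assumed to have a
unit. The following are equivalent:
\begin{enumerate}
\item $QS(A)$ is a polynomial ring over $\Z$;
\item $QS(A)\cong QSym$ as Hopf algebras over $\Z$;
\item $A$ is a free abelian group and, for every prime $p$, the ring $A/pA$ has
no nonzero nilpotent element and no nonzero idempotent.
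\end{enumerate}
\end{theorem}

The second half of (3) says that the fibres of $\Spec B$ over the primes are
reduced and connected, where $B=\Z\oplus A$ is obtained by adjoining a unit.

\begin{proof}
By Theorem~\ref{main}, (1) and (2) are equivalent to the existence of a
Frobenius basis. This implies (3), since nilpotents and idempotents are torsion
elements over $\Fp[F]$. Assume (3). We have to check conditions (ii) and (iii)
of Lemma~\ref{countable}. We use a height argument, in the spirit of Poonen's
work on Drinfeld modules \cite{Poo}.

\smallskip\noindent\emph{Heights.}
Let $C$ be a domain generated by at most $m$ elements as a module over a
polynomial subring $P=\Fp[t_1,\dots,t_e]$. The total degree on $P$ is the
opposite of a valuation; extend it to an algebraic closure of the fraction field
of $P$. For $c\in C$, let $\delta(c)$ be the maximum of $0$ and of the degrees
of the conjugates of $c$. The minimal polynomial $z^r+f_1z^{r-1}+\dots+f_r$ of
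$c$ has $r\le m$ and $f_i\in P$, and its Newton polygon gives
\begin{equation}
\delta(c)=\max\Big(0,\ \max_i\frac{\deg f_i}{i}\Big).
\end{equation}
Hence $\delta(c)\ge1/m$ if $c$ is transcendental over $\Fp$, and there are
finitely many $c$ with $\delta(c)$ below a given bound. Moreover
$\delta(c)\le d$ if $c$ satisfies some monic equation whose coefficients have
degree at most $d$.

The reduced ring $B/pB$ embeds in a finite product of such domains, by Noether
normalization. Let $\delta_p$ be the maximum of the corresponding functions. A
nonzero $a\in A/pA$ is transcendental in one of the factors: otherwise it would
generate a finite ring, some power of $a$ would be idempotent, hence zero, and
$a$ would be nilpotent. For a suitable $m$, we therefore have on $A/pA$
\begin{equation}\label{height}
\delta_p(a+b)\le\max(\delta_p(a),\delta_p(b)),\quad
\delta_p(a^p)=p\,\delta_p(a),\quad
\delta_p(a)\ge1/m\ \ (a\ne0).
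\end{equation}

These choices can be made uniformly for almost all $p$. Since $B$ is
torsion-free, its minimal primes $\q_i$ have zero intersection with $\Z$. By
Noether normalization over $\Q$, there are integers $N$ and $m$ such that each
$B_i=(B/\q_i)[1/N]$ is generated by at most $m$ elements as a module over a
subring $P_i$ which is a polynomial ring over $\Z[1/N]$. For $p\nmid N$, take
for the domains $C$ the quotients of the $B_i$ by the primes minimal over
$pB_i$. By the going-down theorem, these primes lie over $pP_i$, so we can take
$P=P_i/pP_i$. Then $m$ does not depend on $p$. Moreover, a given $v\in A$
satisfies a fixed monic equation over each $P_i$, so that $\delta_p(v)$ is
bounded independently of $p\nmid N$.

\smallskip\noindent\emph{Saturation.}
Let $W$ be the $\Fp[F]$-submodule of $A/pA$ generated by elements
$v_1,\dots,v_r$ with $\delta_p(v_i)\le d$. Suppose that $f(F)y\in W$, with
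$f\ne0$. After changing $y$ by an element of $W$, we can write
\begin{equation}\label{rel}
f(F)y=\sum_ig_i(F)v_i,\qquad \deg g_i<\deg f.
\end{equation}
If $y\ne0$, then by (\ref{height}) the left-hand side has height
$p^{\deg f}\delta_p(y)$, and the right-hand side has height at most
$p^{\deg f-1}d$. Thus any relation (\ref{rel}) implies
\begin{equation}\label{bound}
y=0\quad\text{or}\quad 1/m\le\delta_p(y)\le d/p.
\end{equation}

For $r=d=0$, this shows that $A/pA$ is torsion-free over the principal ideal
domain $\Fp[F]$. In general, (\ref{bound}) leaves finitely many possibilities
for $y$, so that the saturation of $W$ is finitely generated. The countable
module $A/pA$ is therefore the union of a sequence of finitely generated free
submodules, each a direct summand of the next. Hence it is free, and its rank is
infinite by Lemma~\ref{infrank}. This proves (ii).

Finally, let $(v_1,\dots,v_r)$ be a unimodular family in $A$. Take $m$ and $d$
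independent of $p\nmid N$, and let $p>md$. By (\ref{bound}), every relation
(\ref{rel}) has $y=0$. So $W$ is saturated, and is a direct summand of the free
module $A/pA$. The $v_i$ form a basis of $W$. Indeed, by isolating the highest
power $F^e$ in a nontrivial relation between them, we would obtain a relation
(\ref{rel}) with $f=F^e$ and with $y$ a nontrivial $\Fp$-linear combination of
the $v_i$, hence with $y\ne0$. The family is thus $p$-independent, which proves
(iii).
\end{proof}

Torsion-freeness of $A$ would not suffice in (3). The ideal $(x,y)$ of
$\Z[x,y]/(2xy-y)$ is torsion-free and satisfies the conditions modulo every
prime, but $y=(2x)^ny$ is divisible by all powers of $2$.

On the other hand, the Theorem applies to the ideal $(x-1)\Z[x,x^{-1}]$, and to
the ideal $(x,y)$ of the ring $\Z[x,y]/(y^2+y-x^3+x)$ of an affine elliptic
curve. Neither of them can be graded in positive degrees, yet both have a
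quasi-shuffle Hopf algebra isomorphic to $QSym$ over the integers.

\end{document}
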